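# Hyperplane complements in negative curvature: a universal sparseness constant, and rigidity without sparseness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belegradek and Hruska proved a structure theorem for complements of sufficiently sparse normal hyperplane arrangements in negatively pinched manifolds. Their sparseness constant is not explicit and depends on the dimension and the pinching. We show that arccosh 6 always suffices, and that arccosh 3 is the exact threshold for their topological conclusions. In dimension at least four we prove, with no sparseness or compactness assumption, that the fundamental group of the complement has finite outer automorphism group. We also show that the orbifold fundamental group of the moduli space of smooth cubic surfaces has outer automorphism group ℤ/2, answering a question of Baldi, Farb, Javanpeykar and Stover.

## 1. Introduction

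Let $M=Y/G$ be a complete connected finite-volume Riemannian manifold of dimension $n\ge3$ with $\varkappa\le\sec\le-1$, where $Y$ is the universal cover. A *hyperplane* is a complete totally geodesic submanifold of $Y$ of codimension two. Fix a locally finite $G$-invariant family $\mathcal D$ of hyperplanes that is *normal*: distinct hyperplanes through a point have orthogonal normal planes. Let $D$ be its union and $S=D/G$. There is an exact sequence
$$1\to K=\pi_1(Y\setminus D)\to\Gamma=\pi_1(M\setminus S)\xrightarrow{\ \pi\ }G\to1 .$$

As in [BH], fix disjoint cusp neighbourhoods in $M$. They lift to a family $\mathcal H$ of disjoint closed horoballs. We take them so small that a hyperplane meeting a horoball is asymptotic to its centre. Let $Y_{\rm th}$ be the complement of the open horoballs.

The arrangement is *$r$-sparse* if, whenever disjoint members of $\mathcal D\cup\mathcal H$ contain points at distance $<r$, these two points lie in a common member of $\mathcal H$. By compactness of $Y_{\rm th}/G$, every arrangement is $\varepsilon_0$-sparse for some $\varepsilon_0>0$.

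The manifold $M\setminus S$ is diffeomorphic to the interior of a compact manifold $N$, the complement of an open regular neighbourhood of $S$ and the cusps. We realize $N$ as the real oriented blow-up of $Y_{\rm th}/G$ along $S$. A *splitting* always means a nontrivial amalgam or an HNN decomposition.

### Previous results

**Theorem (Belegradek–Hruska [BH, Theorem 1.4]).** *There is $r(\varkappa,n)$ such that, for every $r(\varkappa,n)$-sparse arrangement:*

1. *the components of $\partial N$ are aspherical;*
2. *they are $\pi_1$-injective in $N$;*
3. *$\Gamma$ is non-elementary relatively hyperbolic;*
4. *the peripheral subgroups are the fundamental groups of the components of $\partial N$;*
5. *every subgroup over which $\Gamma$ splits contains a free group $F_2$;*
6. *if $S$ is compact, $\operatorname{Out}(\Gamma)$ is finite;*
7. *$\Gamma$ is co-Hopf;*
8. *if $n=4$, then $\operatorname{Out}(\Gamma)$ is finite, and $\Gamma$ has solvable word and conjugacy problems, has finite asymptotic dimension, and is residually hyperbolic.*

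This extends Belegradek's results [B1, B2] on compact embedded $S$ in real and complex hyperbolic manifolds. To my knowledge it is the best general result. Its authors point out two limitations. The constant seems much too large for natural examples, and they expect (6) to hold for noncompact $S$ but do not prove it.

An important natural example is the moduli space $\mathcal M$ of smooth cubic surfaces. It is an orbifold complement of a normal arrangement in a ball quotient [ACT]. Baldi, Farb, Javanpeykar and Stover [BFJS] proved that $K$ is characteristic in $\pi_1^{\rm orb}(\mathcal M)$. They asked whether the outer automorphism group is $\mathbb Z/2$.

### New results

**Theorem A.**

1. *If the arrangement is $r$-sparse with $\cosh r\ge3$, then (1) and (2) hold.*
2. *If it is $r$-sparse with $\cosh r\ge6$, then (1)–(8) hold, and (6) holds without assuming $S$ compact.*
3. *For every $n\ge4$ and $0<r<\operatorname{arccosh}3$, some closed real hyperbolic $n$-manifold carries an $r$-sparse normal arrangement for which (2) fails.*

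**Theorem B.** *Let $n\ge4$ and let $\mathcal D$ be any normal arrangement. Neither sparseness nor compactness of $S$ is assumed.*

1. *If $\Gamma$ splits over $A$, then $\pi(A)$ contains $F_2$.*
2. *Every endomorphism $\phi$ of $\Gamma$ with $\pi\phi=\pi$ is conjugation by an element of $K$.*
3. *$\operatorname{Out}(\Gamma)$ is finite.*

The hypothesis $n\ge4$ is necessary. If $S$ consists of the two edges of the standard ideal triangulation of the figure-eight knot complement, then $\Gamma\cong F_3$.

**Corollary C.** *$\operatorname{Out}(\pi_1^{\rm orb}(\mathcal M))\cong\mathbb Z/2$, generated by complex conjugation.*

For $n\ge4$, Theorem A places the optimal constant for the whole Belegradek–Hruska theorem between $\operatorname{arccosh}3\approx1.76$ and $\operatorname{arccosh}6\approx2.48$. I do not determine it exactly, and I do not remove sparseness from all of (7) and (8).

Theorem A replaces the convex hulls used in [BH] by a sharp projection inequality. Theorem B rests on a Lefschetz-type lemma that pushes loops to infinity.

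## 2. Comparison geometry

In this section the ambient space is complete and CAT$(-1)$. Write $x_B$ for the projection of $x$ to a closed convex set $B$, and $\mathcal N_t$ for closed $t$-neighbourhoods. Put $a=\operatorname{arcsinh}1$. Then $2a=\operatorname{arccosh}3$, and geodesic triangles are $a$-slim. Closed convex sets at positive distance are joined by a unique shortest segment [BH, Lemma A.1].

Along geodesics, $\sinh d(\cdot,B)$ satisfies $f''\ge f$ in the barrier sense. So does $e^b$ for a Busemann function $b$. This gives the following standard estimates.

**(E)** Let $z$ lie on a segment, at distance at least $t$ from both endpoints. If the endpoints lie in $\mathcal N_L(B)$, then $\sinh d(z,B)\le\sinh L/\cosh t$. If $b\le L$ at the endpoints, then $e^{b(z)}\le e^L/\cosh t$.

**(P)** If $A,B$ are convex and $d(A,B)\ge\eta>0$, then the diameter of $\mathcal N_L(A)\cap\mathcal N_L(B)$ is bounded in terms of $L$ and $\eta$ alone.

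**Lemma 2.1.** *Let $B$ be closed and convex.*

(i) *For all $x,y$ we have $\sinh d(x,y)\ge\cosh d(x,B)\,\sinh d(x_B,y_B)$.*

(ii) *If $u$ is the point of $[u,u_B]$ nearest to $x$, then*
$$\sinh d(x,B)\ge\cosh d(x,u)\,\sinh d(u,B),\qquad \sinh d(u,B)\,\sinh d(u_B,x_B)<1 .$$

*Proof.* (i) We may assume $x\notin B$ and $s=d(x_B,y_B)>0$. Put $d=d(x,B)$ and $e=d(x,y_B)$. The comparison triangle of $x,x_B,y_B$ has angle at least $\pi/2$ at $x_B$. So $\cosh e\ge\cosh d\cosh s$, and its angle $\theta$ at $y_B$ is less than $\pi/2$.

Either $y=y_B$ or $\angle_{y_B}(x,y)\ge\pi/2-\theta$. Comparison and the law of cosines give
$$\sinh d(x,y)\ge\sinh e\cos\theta=\frac{\cosh e\cosh s-\cosh d}{\sinh s}\ge\cosh d\sinh s .$$

(ii) The points $x$ and $x_B$ project to $u$ and $u_B$ on $[u,u_B]$, so (i) gives the first inequality. Also by (i), $\sinh d(x,u)\ge\cosh d(x,B)\sinh d(x_B,u_B)$. Multiplying these gives the second inequality. ∎

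## 3. The branched cover

Let $X^\circ$ be the universal cover of $Y\setminus D$. Let $X$ be its metric completion and $p:X\to Y$ the natural 1-Lipschitz map. Allcock [A], following Gromov, proved that $X$ is CAT$(-1)$ and $X^\circ$ is contractible. His theorem needs no group action, so it also applies to subfamilies of $\mathcal D$.

Each $h\in\mathcal D$ defines a linking number $\operatorname{lk}_h:K\to\pi_1(Y\setminus h)=\mathbb Z$. A *meridian* of $h$ is an element of $K$ freely represented by a small circle around a generic point of $h$.

Suppose $p(x)$ lies on exactly $k$ hyperplanes. The complement of $D$ in a small ball about $p(x)$ has fundamental group $\mathbb Z^k$, and linking numbers show that this group injects into $K$. So near $x$, the space $X$ is bi-Lipschitz to $\mathbb R^{n-2k}\times\widetilde{\mathbb C}^k$, where $\widetilde{\mathbb C}$ is the completed universal cover of $\mathbb C^*$. The stabilizer $K_x\cong\mathbb Z^k$ is generated by the local meridians.

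Call the components of $p^{-1}(h)$, for $h\in\mathcal D$, *walls*. Call the components of $p^{-1}(H)$, for $H\in\mathcal H$, *horoballs of $X$*. A *piece* is a wall or a horoball of $X$.

**Lemma 3.1.**

(a) *Pieces are closed and convex. The walls are the fixed sets of the meridians, and $d(x,\mu x)\ge2d(x,\operatorname{Fix}\mu)$ for every meridian $\mu$.*

(b) *If pieces $A,B$ meet and $x\in A$, then $x_B\in A$.*

(c) *Suppose the arrangement is $r$-sparse. If $A,B$ are disjoint pieces, $x\in A$, $y\in B$ and $d(x,y)<r$, then $A,B$ are walls and $x,y$ lie in the interior of one horoball of $X$.*

*Proof.* (a) Let $\mu$ be a meridian of $h$. If $\mu\in K_x$, linking numbers show that $\mu^{\pm1}$ is the local meridian of $h$ at $x$. So the closed convex set $A=\operatorname{Fix}\mu$ is an open subset of $p^{-1}(h)$, hence a wall. Every wall arises this way.

For $z$ close to a given point of $A$ we have $d(z,A)=d(pz,h)$. A loop at $pz$ linking $h$ has length at least $2d(pz,h)$. This proves the displacement inequality on $[x_A,x]$ near $x_A$. Convexity of the displacement function extends it to $x$.

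Now let $H=\{b\le0\}\in\mathcal H$, and let $H^+$ be a slightly larger open horoball meeting no new hyperplanes. The flow towards the centre preserves $H^+\setminus D$, so it lifts to each component $U$ of $p^{-1}(H^+)$. The lifted flow lines are geodesic rays, because $p$ is 1-Lipschitz.

The flow contracts horospheres exponentially. Hence these rays are strongly asymptotic, and $b\circ p$ agrees on $U$ with a Busemann function $\tilde b$ of $X$. The set $U\cap p^{-1}(H)$ is open and closed in the convex set $\{\tilde b\le0\}$, so the two are equal.

(b) If $A=\operatorname{Fix}\mu$, then $\mu$ fixes a point of $B$. It therefore preserves $B$ and commutes with projection to $B$. If $A$ is a horoball and $B$ is a wall, then $B$ contains a ray to the centre of $A$. Projection to $B$ fixes this ray and is 1-Lipschitz, so it does not increase $\tilde b$.

(c) We first record the analogues of (b) and (c) for $\mathcal D\cup\mathcal H$ in $Y$. For two hyperplanes, (b) follows from normality. For a hyperplane and a horoball, it holds because the hyperplane contains the centre at infinity. Statement (c) in $Y$ is the definition of sparseness, since a point on a horosphere can be moved slightly out of the horoball along its hyperplane.

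Let $\bar A\in\mathcal D\cup\mathcal H$ lie under $A$. Suppose that $A$ is a horoball or that $p(x)\in Y_{\rm th}$. Then every member of $\mathcal D\cup\mathcal H$ meeting the open ball $V=B(px,r)$ meets $\bar A$.

Let $\rho_t$ be the geodesic homotopy from the identity to the projection onto $\bar A$. It preserves $V$ and each of these members. For $t<1$ it also preserves $V\setminus D$. Indeed, a hyperplane containing $\rho_t(v)$ contains $v_{\bar A}$, and hence contains $v$.

Being locally Lipschitz, $\rho$ lifts to $p^{-1}(V)\times[0,1]$. The time-one map sends $[x,y]$ to a connected subset of $p^{-1}(\bar A)$ containing $x$, hence into $A$. The track of $y$ stays in $B$. So $A$ meets $B$, a contradiction.

Thus $A$ is a wall and $x$ is interior to a horoball, and likewise for $B$ and $y$. The two horoballs are at distance $<r$, so they coincide by the case just treated. ∎

Let $\mathcal L$ be the nerve of the family of pieces. It is a flag complex. Indeed, if $A_1,\dots,A_k$ meet pairwise, then by (b) a point of $A_1\cap\dots\cap A_{k-1}$ projects to a point of $A_k$ that lies in all of them.

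**Lemma 3.2.** *The boundary of the universal cover $\widetilde N$ is homotopy equivalent to $\mathcal L$. Their components correspond $\Gamma$-equivariantly.*

*Proof.* Let $\beta:\widetilde N\to X_{\rm th}=p^{-1}(Y_{\rm th})$ be the blow-down. The faces $\beta^{-1}(A)$ cover $\partial\widetilde N$ and are subcomplexes of a triangulation.

Let $I$ be a nonempty intersection of pieces. It is convex, and flowing out of the horoballs deformation retracts it onto $I\cap X_{\rm th}$. So $I\cap X_{\rm th}$ is contractible.

Locally, $\beta$ is the product of the identity on a Euclidean space or half-space with copies of the polar coordinate map $[0,\infty)\times\mathbb R\to\widetilde{\mathbb C}$. Thus $I\cap X_{\rm th}$ has a basis of contractible open sets with contractible preimages. A map that is a weak equivalence over each member of a basis is a weak equivalence [Mc, Theorem 6]. Hence $\beta^{-1}(I)$ is contractible, and the nerve theorem applies. ∎

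In particular, (1) and (2) together hold exactly when all components of $\mathcal L$ are contractible.

## 4. Proof of Theorem A

### 4.1. Part 1

Two disjoint walls meet at most one common horoball. Otherwise both meridians would fix the shortest segment between two horoballs, and the walls would meet.

So every finite set of pieces lies in a finite set $\mathcal F$ that contains each horoball meeting two disjoint walls of $\mathcal F$. It suffices to show that the full subcomplex on $\mathcal F$ has contractible components.

Fix $x\in X$ outside all horoballs. Order $\mathcal F$ by distance from $x$, breaking ties arbitrarily. Let $L(B)$ be the set of pieces preceding $B$ that meet $B$. For $A\in L(B)$, put $w_A=(x_A)_B\in A\cap B$. By Lemma 2.1(i),
$$\sinh d(w_A,x_B)\le\frac{\sinh d(x,A)}{\cosh d(x,B)}<1 .$$
Therefore $d(w_A,w_{A'})<2a\le r$ for all $A,A'\in L(B)$.

Suppose $B$ is a horoball. Then $x_A\notin\operatorname{int}B$, so $w_A\in\partial B$. By Lemma 3.1(c), the members of $L(B)$ meet pairwise.

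Suppose $B$ is a wall and $A,A'\in L(B)$ are disjoint. By Lemma 3.1(c), they are walls and some horoball $H$ contains $w_A$ and $w_{A'}$. Then $H\in\mathcal F$ and $H$ meets $B$. If $H$ came after $B$, then $A,A'\in L(H)$, contradicting the previous paragraph. So $H\in L(B)$. Every member of $L(B)$ is at distance $<r$ from $H$, and hence meets $H$.

In all cases the subcomplex spanned by $L(B)$ is empty or a cone. So adding the vertex $B$ either adds an isolated point or preserves the homotopy type. ∎

### 4.2. Part 2

We may assume $\cosh r=6$. Define $\alpha\in(0,r/2)$ and $\delta>0$ by $\cosh(r-2\alpha)=4$ and $\sinh\delta=\sqrt{2/3}$. Then
$$\sinh\alpha\,\sinh(r-\alpha)=1,\qquad \sinh(r-\alpha)>1,\qquad \sinh\delta\,\sinh(r/2-\alpha)=1,$$
and
$$a+2\delta<2.38<2.47<r .$$

A *cluster* is the union of the pieces in a component of $\mathcal L$. Distinct clusters are at distance at least $r$, by Lemma 3.1(c).

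**Lemma 4.1.** *Let $y,z$ lie in a cluster $R$.*

(a) *They are joined in $R$ by a path whose length is bounded in terms of $d(y,z)$.*

(b) *$[y,z]\subset\mathcal N_{a+\delta}(R)$.*

(c) *For each $\eta>0$, every subsegment of $[y,z]$ that is long enough in terms of $\eta$ meets $\mathcal N_{\delta+\eta}(R)$.*

*Proof.* Choose a path $A_0,\dots,A_m$ in $\mathcal L$ with $y\in A_0$ and $z\in A_m$. Take $m$ minimal and, subject to this, as many horoballs as possible. We may assume $m\ge1$.

Nonconsecutive terms are disjoint. If $0<i<m$ and $A_i$ is a wall, then $d(A_{i-1},A_{i+1})\ge r$. Otherwise Lemma 3.1(c) would let us replace $A_i$ by a horoball.

Put $y_i=y_{A_i}$ and $w_i=(y_{i-1})_{A_i}\in A_{i-1}\cap A_i$. We claim that
$$y_{i-1}\notin A_i\quad\text{and}\quad d(w_i,y_i)\le\alpha\qquad(1\le i\le m).$$
For $i=1$ this follows from minimality of $m$ and from $w_1=y_1$.

Assume the claim for some $i<m$. Then $d(w_i,A_{i+1})\ge r$. If $A_i$ is a wall this was just shown. If $A_i$ is a horoball, then $w_i\in\partial A_i\cap A_{i-1}$ and Lemma 3.1(c) applies. Hence
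$$d(y_i,A_{i+1})\ge r-\alpha. \tag{4.1}$$
Since $[y_i,w_{i+1}]\subset A_i$, Lemma 2.1(ii) applies with $x=y$, $u=y_i$ and $B=A_{i+1}$. It gives $d(w_{i+1},y_{i+1})<\alpha$, which completes the induction. It also gives
$$\sinh d(y,A_{i+1})\ge\sinh(r-\alpha)\cosh d(y,A_i).$$
So $m$ is bounded in terms of $d(y,z)$, and $d(y,w_i)\le d(y,z)+\alpha$. The broken geodesic $y,w_1,\dots,w_m,z$ proves (a).

By symmetry, $z_i=z_{A_i}$ is within $\alpha$ of $A_{i+1}$. With (4.1) this gives $d(y_i,z_i)\ge r-2\alpha$ for $0<i<m$.

Let $u_i$ be a point of $[y,z]$ closest to $A_i$, and let $v$ be its projection to $A_i$. One of $y_i,z_i$, say $y_i$, is at distance at least $r/2-\alpha$ from $v$. The angle $\angle_{u_i}(y,v)$, when defined, is at least $\pi/2$. So Lemma 2.1(ii) gives $d(u_i,A_i)\le\delta$.

Put $u_0=y$ and $u_m=z$. The segments $[u_i,u_{i+1}]$ cover $[y,z]$. Each lies within $a$ of $[u_i,w_{i+1}]\cup[w_{i+1},u_{i+1}]$, which is contained in $\mathcal N_\delta(R)$. This proves (b).

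A subsegment containing no $u_i$ lies in some $[u_i,u_{i+1}]$. At least half of it is then within $a$ of one of those two sides. Applying (E) to that side proves (c). ∎

It follows that *for each $L$, the sets $\mathcal N_L(R)\cap\mathcal N_L(R')$ with $R\ne R'$ have uniformly bounded diameter.* Otherwise, by (E), a geodesic with endpoints in $R$ would run $\eta$-close to one with endpoints in $R'$ for arbitrarily long. Lemma 4.1 would give $d(R,R')\le a+2\delta+2\eta$, which is less than $r$ for small $\eta$.

We now verify Bowditch's definition of relative hyperbolicity [Bo]. It asks for an action on a connected, hyperbolic, fine graph, with finitely many edge orbits and finite edge stabilizers. *Fine* means that each edge lies in finitely many circuits of each length.

**The graph.** Let $X^*$ be the set of points at distance at least $2/5$ from all clusters. The group $\Gamma$ acts on it freely, properly and cocompactly. Choose a $1/20$-dense subset $V\subset X^*$ consisting of finitely many orbits.

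Cover $X$ by the open $1/2$-neighbourhoods of the clusters and the open balls $B(v,1/10)$, $v\in V$. Every set of diameter less than $1/20$ lies in a member of this cover. Let $\mathcal G$ be the intersection graph of the cover. It is connected.

Ball vertices have finite valence and trivial stabilizer, and no two cluster vertices are adjacent. Hence there are finitely many edge orbits, edge stabilizers are finite, and each edge lies in finitely many triangles. By Lemma 3.2 and Part 1, the stabilizers of the cluster vertices are the conjugates of the fundamental groups of the components of $\partial N$.

**Hyperbolicity.** The graph $\mathcal G$ is quasi-isometric to $X$ with the members of the cover coned off. These are uniformly quasiconvex by Lemma 4.1(b). Coning off uniformly quasiconvex sets preserves hyperbolicity ([Bo, Proposition 7.12], [KR, Proposition 2.6]).

**Fineness.** As in [Bo, §4], we deduce this from a filling bound. Let $U_1,\dots,U_\ell$ be a circuit and choose $x_i\in U_{i-1}\cap U_i$. In this argument "bounded" means bounded in terms of $\ell$.

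Each side $[x_i,x_{i+1}]$ lies within $\ell a$ of the other sides. So it is covered by the sets $\mathcal N_L(U_i)\cap\mathcal N_L(U_j)$, $j\ne i$, with $L$ bounded. These sets have bounded diameter, so the side has bounded length. By Lemma 4.1(a), we can replace it by a path in $U_i$ of bounded length.

Cone off the resulting loop geodesically. Triangulate the disc with boundedly many triangles, with the $x_i$ among the vertices, so that each vertex star has image of diameter less than $1/20$. Label each vertex by a member of the cover containing the image of its star. The labels along the $i$-th boundary path all meet $U_i$. Hence the circuit is the mod 2 boundary of a bounded number of triangles of $\mathcal G$.

A minimal such set of triangles is connected through shared edges, because a circuit contains no proper nonempty cycle. Each edge lies in finitely many triangles, so $\mathcal G$ is fine.

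**The structure is non-elementary.** The group $\Gamma$ maps onto $G$, which contains $F_2$. Suppose a boundary component $F$ had $\pi_1F=\Gamma$. Then $F\to N$ would be a homotopy equivalence, so $[F]\ne0$ in $H_{n-1}(N;\mathbb Z/2)$. Some other boundary component would also be nonzero there, and its fundamental group would have finite index in $\Gamma$. The unbounded set $X_{\rm th}$ would then lie in bounded neighbourhoods of two different clusters, which is impossible.

This proves (1)–(4). Conclusions (5), (7) and (8) are deduced from (1)–(4) alone in the proof of [BH, Theorem 1.4]. So is the absence of splittings over virtually cyclic groups and over subgroups of peripheral groups.

For $n\ge4$, finiteness of $\operatorname{Out}(\Gamma)$ is Theorem B, proved independently below. For $n=3$, discard the peripheral subgroups that are word hyperbolic. The remaining ones are virtually $\mathbb Z^2$. A group hyperbolic relative to such subgroups, with no splitting over an elementary subgroup, has finite outer automorphism group [DS, Theorem 1.12]. ∎

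### 4.3. Part 3

Let $\mathcal O=\mathbb Z[\sqrt2]$, and model $\mathbb H^n$ on the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. Its Galois conjugate is positive definite. For large integers $q$, the level $q$ principal congruence subgroup $G_q$ of the integral orthogonal group is a torsion-free cocompact lattice.

In a regular right-angled $m$-gon, the least distance $s$ between the lines of nonadjacent sides satisfies $\cosh s=4\cos^2(\pi/m)-1$. Choose an even $m\ge6$ with $s>r$, and place the polygon in the plane $x_3=\dots=x_n=0$.

Perturb it to a right-angled polygon $P$ whose side normals $v_j$ are defined over $\mathbb Q(\sqrt2)$. To do so, choose $v_1,\dots,v_{m-1}$ successively, each orthogonal to the previous one, and take $v_m\perp v_{m-1},v_1$. Nonadjacent lines remain more than $r$ apart. Scale the $v_j$ to be integral.

Put $w_j=e_3$ for even $j$ and $w_j=e_4$ for odd $j$. Let $h_j=\{v_j,w_j\}^\perp$ and $\mathcal D=G_q\{h_1,\dots,h_m\}$.

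Let $u\in\{v_i,w_i\}$, $u'\in\{v_j,w_j\}$ and $g\in G_q$. The number $\langle u,gu'\rangle-\langle u,u'\rangle$ lies in $q\mathcal O$, and its Galois conjugate is bounded independently of $g$ and $q$. So it is zero or has absolute value at least a fixed positive multiple of $q^2$.

For large $q$, therefore, either $d(h_i,gh_j)>\max(r,\operatorname{diam}P)$, or all four inner products are the same as for $g=1$. In the second case:

- if $i=j$, then $u-gu$ is isotropic, hence zero, so $gh_i=h_i$;
- if $i,j$ are adjacent, the two hyperplanes meet with orthogonal normal planes;
- otherwise they are more than $r$ apart.

So $\mathcal D$ is locally finite, normal and $r$-sparse. No three hyperplanes meet pairwise, so $\mathcal L$ is a graph.

The interior of $P$ misses $D$, so $P$ lifts to $X$. The walls containing the lifted sides form an $m$-cycle in $\mathcal L$. By Lemma 3.2, some component of $\partial\widetilde N$ is not simply connected. Hence (2) fails. ∎

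## 5. Pushing paths to infinity

From now on $n\ge4$ and $\mathcal D$ is an arbitrary normal arrangement. For a subfamily $\mathcal D'$, write $D'$ for its union. Homotopies of paths fix endpoints. The next lemma is an elementary version of the Morse-theoretic argument behind the Lefschetz theorems for complements.

**Lemma 5.1.** *Let $E$ be either $Y$ or a horosphere whose centre is an ideal point of every $h\in\mathcal D'$. Let $u:E\to[0,\infty)$ be continuous, and assume:*

(a) *$u$ is $C^1$ without critical points on $\{u>0\}$;*

(b) *for $h\in\mathcal D'$, the restriction $u|_{h\cap E}$ has no local maximum, even a weak one, in $\{u>0\}$;*

(c) *some group of isometries preserves $E$, $u$ and $\mathcal D'$ and acts cocompactly on each $u^{-1}[s,t]$ with $s>0$.*

*Then, for $t>0$, every path in $\{u>0\}\setminus D'$ with endpoints in $\{u>t\}$ is homotopic in $Y\setminus D'$ to a path in $\{u>t\}$.*

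*Proof.* Let $c>0$ be the supremum of those $s\le t$ for which the path can be homotoped into $\{u>s\}$. It suffices to homotope it into $\{u>c\}$, since compactness of the new path then forces $c=t$.

Let $z\in u^{-1}(c)$ lie on $k$ hyperplanes of $\mathcal D'$. Take a small ball $B\subset Y$ about $z$, so that $\pi_1(B\setminus D')=\mathbb Z^k$. By (a), $z$ has an open neighbourhood $U\subset B\cap E$ such that $U^+=U\cap\{u>c\}$ is connected. Then $U^+\setminus D'$ is also connected.

By (b), each of the $k$ hyperplanes meets $U^+$, and hence meets it at a point lying on no other hyperplane. So $\pi_1(U^+\setminus D')\to\mathbb Z^k$ is onto. Thus every path in $U\setminus D'$ with endpoints in $U^+$ is homotopic into $U^+$.

Use the intrinsic metric of $E$. By (c), there is $\eta>0$ such that every set of diameter less than $3\eta$ meeting $u^{-1}(c)$ lies in such a $U$. By (a) and (c), there is $s<c$ such that every point of $\{u>s\}$ is at distance less than $\eta$ from $\{u>c\}$.

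Homotope the path into $\{u>s\}$ and cut it into subpaths of diameter less than $\eta$. Join each cut point to $\{u>c\}$ by a path in $E\setminus D'$ of length less than $\eta$. Our path is now homotopic to a product of paths of diameter less than $3\eta$ with endpoints in $\{u>c\}$. Each factor either lies in $\{u>c\}$ or lies in some $U$, so each can be homotoped into $\{u>c\}$. ∎

Call $C\subset Y$ *elementary* if it is a point, the axis of an element of $G$, or a member of $\mathcal H$. A subgroup of $G$ contains no $F_2$ exactly when it preserves an elementary set. We call such subgroups *elementary*.

**Corollary 5.2.**

(i) *If $C$ is elementary, every path in $Y\setminus D$ with endpoints outside $\mathcal N_t(C)$ is homotopic in $Y\setminus D$ to a path missing $\mathcal N_t(C)$. If $C$ is a point, the same holds with any $D'$ in place of $D$.*

(ii) *Let $E$ be a horosphere as in Lemma 5.1. Every compact subset of $E$ lies in a compact set $W\subset E$ with the following property: every path in $E\setminus D'$ with endpoints outside $W$ is homotopic in $E\setminus D'$ to a path missing $W$.*

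*Proof.* (i) Move the path off $C$, by general position or by flowing out of the horoball. Apply Lemma 5.1 to $u=d(\cdot,C)$. Condition (b) follows from (E).

(ii) For $z\in E$, let $\ell_z$ be the geodesic through $z$ and the centre. Busemann functions are $C^2$, so these lines give a $C^1$ diffeomorphism $E\times\mathbb R\to Y$. It identifies $(h\cap E)\times\mathbb R$ with $h$ for $h\in\mathcal D'$. In particular, homotopies in $Y\setminus D'$ project to $E\setminus D'$.

Fix $o\in E$ and put $u(z)=d(o,\ell_z)$. This function is proper and vanishes only at $o$. The point of $\ell_z$ nearest to $o$ is unique and varies continuously. Hence $u$ is $C^1$ away from $o$, and its differential is the $E$-component of the differential of $d(o,\cdot)$ at that nearest point. The $\mathbb R$-component vanishes there, so (a) holds.

For the same reason, $z$ can be critical for $u|_{h\cap E}$ only if $\ell_z$ contains $o_h$. Such a $z$ is a strict minimum of $u|_{h\cap E}$. Since $\dim(h\cap E)=n-3\ge1$, it is not a local maximum. So (b) holds.

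Move the path off $o$, and take $W=\{u\le t\}$ for large $t$. ∎

## 6. Splittings

**Proof of Theorem B, Part 1.** Suppose $\Gamma$ splits over $A$ and $\pi(A)$ preserves an elementary set $C$. Let $T$ be the Bass–Serre tree and $m$ the midpoint of an edge with stabilizer $A$.

Choose an equivariant map $\psi:\widetilde N\to T$ sending each simplex into a finite subtree. Then $A$ acts cocompactly on $\psi^{-1}(m)$, so the image of $\psi^{-1}(m)$ in $Y$ lies in some $\mathcal N_{R_0}(C)$.

The horoballs $H\in\mathcal H\setminus\{C\}$ that meet $\mathcal N_{R_0}(C)$ form finitely many orbits under the stabilizer of $C$. Each $\partial H\cap\mathcal N_{R_0}(C)$ is compact. Enlarge it to a set $W_H$ as in Corollary 5.2(ii), using the hyperplanes that meet $H$. Choosing these sets for orbit representatives and translating, we find $R>R_0$ with every $W_H\subset\mathcal N_R(C)$.

Consider a path in $Y\setminus D$ with endpoints in $\operatorname{int}Y_{\rm th}\setminus\mathcal N_R(C)$. Homotope it off $\mathcal N_R(C)$ by Corollary 5.2(i), and make it transverse to the horospheres. Flow each arc lying in a horoball $H$ out to $\partial H$. Then homotope that arc off $W_H$, if $W_H$ is defined. The resulting path lies in $Y_{\rm th}\setminus D$ and misses $\mathcal N_{R_0}(C)$, so its lifts miss $\psi^{-1}(m)$.

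Fix $x_0\in\operatorname{int}\widetilde N$, with image $y_0\in Y$. We have shown that all points $\psi(\gamma x_0)$ with $\pi(\gamma)y_0\notin\mathcal N_R(C)$ lie in one component of $T\setminus\{m\}$. Let $T^-$ be the other component.

Choose $g\in\Gamma$ hyperbolic on $T$, with axis through $m$ and attracting end in $T^-$. For any finite $F\subset\Gamma$ we have $g^jF\psi(x_0)\subset T^-$ for large $j$. Hence $\pi(F)y_0$ lies within $R$ of a translate of $C$.

Only finitely many translates of $C$ pass within $R$ of $y_0$. So the whole orbit $Gy_0$ lies within $R$ of one of them. This is impossible, because $G$ has full limit set. ∎

**Proposition 6.1.** *The homomorphisms $\pi\phi:\Gamma\to G$, for $\phi\in\operatorname{Aut}(\Gamma)$, form finitely many $G$-conjugacy classes.*

*Proof.* We use the Bestvina–Paulin method; see [P], and [DS] for relative versions. Suppose the $\rho_i=\pi\phi_i$ are pairwise nonconjugate. Fix a finite generating set $\Sigma$ of $\Gamma$ and put
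$$\lambda_i=\inf_{y\in Y}\max_{s\in\Sigma}d(y,\rho_i(s)y).$$
Choose $y_i$ realizing this infimum to within $1$. Call $d(y,Y_{\rm th})$ the *depth* of $y$. Since $G$ preserves no horoball, $y_i$ has depth at most $\lambda_i+1$. Compactness of $Y_{\rm th}/G$ and discreteness of $G$ then force $\lambda_i\to\infty$.

An ultralimit of $(Y,d/\lambda_i,y_i)$ is an $\mathbb R$-tree on which $\Gamma$ acts without a global fixed point. Let $T$ be its minimal subtree. Rescaled depth induces an invariant 1-Lipschitz function on $T$. Below, "almost all" and the $o(\cdot)$ notation refer to the ultrafilter.

Call $A\le\Gamma$ *small* if each finitely generated subgroup of $A$ has elementary image under almost all $\rho_i$. It suffices to split $\Gamma$ over a small subgroup $A$. Indeed, a finitely presented group that splits over $A$ also splits over a finitely generated $A_0\le A$, by Dunwoody's tracks [Du]. Then $\Gamma$ splits over $\phi_i(A_0)$, contradicting Part 1 for a suitable $i$.

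*Case 1: depth takes a value $c>0$ on $T$.* Let $Z$ be the corresponding level set. The stabilizer of a point of $Z$ is small, since the images of its elements almost always preserve the horoballs containing the approximating points.

A segment of length less than $c$ cannot contain three points of $Z$. Their approximations would lie in one horoball, and by (E) the middle point would have depth greater than $c$.

So $Z$ meets each segment in a finite set. The incidence graph of points of $Z$ and components of $T\setminus Z$ is therefore a simplicial tree. By minimality of $T$, the group $\Gamma$ fixes no vertex of it. This gives a splitting over a small subgroup.

*Case 2: depth vanishes on $T$.* Choose $\epsilon>0$ such that nontrivial elements of $G$ move all points of $Y_{\rm th}$ by at least $\epsilon$. For $1\ne g\in G$, let $C_g$ be its axis or the member of $\mathcal H$ it preserves. Every axis meets $Y_{\rm th}$, so Lemma 2.1(i) gives
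$$\sinh d(y,gy)\ge\sinh\epsilon\,\cosh d(y,C_g)\qquad(y\notin C_g).$$

Call $\gamma\in\Gamma$ *negligible* if $\rho_i(\gamma)=1$ for almost all $i$. Suppose a non-negligible $\gamma$ fixes an arc $I\subset T$ pointwise. The approximations of $I$ then lie within $o(\lambda_i)$ of the sets $C_{\rho_i(\gamma)}$. These sets are not horoballs, since otherwise (E) would give the midpoint of $I$ positive depth. So they are axes, with translation lengths $o(\lambda_i)$. They converge to a line $\ell_\gamma\supset I$ that $\gamma$ fixes pointwise.

Suppose a second non-negligible $\gamma'$ fixes a subarc of $I$. By (E), the axes of $\rho_i(\gamma)$ and $\rho_i(\gamma')$ are $o(1)$-close along segments converging to a smaller subarc. The middle thirds of these segments meet $Y_{\rm th}$, again because depth vanishes on $T$. The commutator moves such a point by $o(1)$, so it is trivial for almost all $i$. Thus the two axes coincide for almost all $i$, and $\gamma'$ fixes $\ell_\gamma\supset I$.

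The action on $T$ is therefore *stable*: every arc contains a subarc all of whose subarcs have the same pointwise stabilizer. By [BF, Theorem 9.5], a finitely presented group with a nontrivial minimal stable action splits over a subgroup $A$ having a normal subgroup $A_1$ that fixes an arc, with $A/A_1$ abelian.

If all elements of $A_1$ are negligible, finitely generated subgroups of $A$ almost always have abelian image. Otherwise take a non-negligible $\gamma\in A_1$. For $x\in A$, the elements $\gamma$ and $x\gamma x^{-1}$ fix a common arc. So $\rho_i(x)$ almost always preserves the axis of $\rho_i(\gamma)$. In both cases $A$ is small. ∎

## 7. Rigidity

**Lemma 7.1.** *Let $h,h'\in\mathcal D$ be disjoint. Every common ideal point of $h$ and $h'$ is the centre of a member of $\mathcal H$. For each $L$, the set $\mathcal N_L(h)\cap\mathcal N_L(h')$ is compact or lies in a bounded neighbourhood of a member of $\mathcal H$.*

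*Proof.* If this convex set is unbounded, there is a common ideal point $\xi$. Given such a point, let $z\in h\cap\mathcal N_{2L}(h')$. By (E), after a time depending only on $L$ and $\varepsilon_0$, the ray $[z,\xi)$ stays at distance less than $\varepsilon_0$ from $h'$. From then on, by $\varepsilon_0$-sparseness, it lies in one member of $\mathcal H$, necessarily centred at $\xi$. Both claims follow. ∎

**Proposition 7.2.** *Let $\mathcal D'\subset\mathcal D$ be finite and $c>0$. Every map of a finite wedge of circles to $Y\setminus D'$ is freely homotopic in $Y\setminus D'$ to a map into $Y_{\rm th}\setminus(D\cup\mathcal N_c(D'))$.*

*Proof.* Fix $o\in Y$ and $c_1>\max_{h\in\mathcal D'}d(o,h)$. Put $L=(|\mathcal D'|+1)c_1$. Let $Z$ be the union of the sets $\mathcal N_L(h)\cap\mathcal N_L(h')$ over disjoint $h,h'\in\mathcal D'$.

*Step 1: move the wedge off $Z$.* By Lemma 7.1, $Z$ is covered by a compact set $Z_0$ and the interiors of finitely many horoballs $H_i$ with distinct centres. These need not belong to $\mathcal H$.

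Let $\mathcal D_i'$ consist of the members of $\mathcal D'$ asymptotic to the centre of $H_i$. Enlarge $Z_0$ to contain the compact sets $H_i\cap H_j$ for $i\neq j$, and $H_i\cap h$ for $h\in\mathcal D'\setminus\mathcal D'_i$.

Let $Z_i$ be the compact set of points of $H_i$ whose ray to the centre meets $Z_0$. Choose $W_i\supset Z_i\cap\partial H_i$ by Corollary 5.2(ii), applied to $\mathcal D_i'$.

Take a ball containing $Z_0$ and all $Z_i$ and $W_i$. Move the base point outside this ball and outside all $H_i$. By Corollary 5.2(i), move every loop off the ball. Then make the loops transverse to the $\partial H_i$.

Let $\sigma$ be a maximal arc of the wedge in $H_i$. Its projection to $\partial H_i$ is homotopic in $\partial H_i\setminus D_i'$ to an arc $\sigma'$ missing $W_i$. The loop $\sigma\cup\sigma'$ misses $Z_i$. So it flows towards the centre without meeting $D'$, until it lies in a smaller horoball $H'$ disjoint from $Z_0$. There it is null-homotopic, because
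$$H'\setminus D'=H'\setminus D_i'\simeq\partial H_i\setminus D_i' .$$
We may therefore replace each $\sigma$ by $\sigma'$. The wedge now misses $Z$.

*Step 2: move it away from $D'$.* For each $h\in\mathcal D'$ in turn, move the points lying in $\mathcal N_{c_1}(h)$ along normal rays until they are at distance $c_1$ from $h$.

If $h'$ meets $h$, this does not decrease the distance to $h'$. The reason is that the geodesic homotopy towards $h$ consists of 1-Lipschitz maps preserving $h'$.

If $h'$ is disjoint from $h$, the moving points stay outside $\mathcal N_{c_1}(h')$. The reason is that they started outside $Z$ and travel at most $|\mathcal D'|c_1$ in total.

So this homotopy avoids $D'$ and ends at distance at least $c_1$ from $D'$.

*Step 3: move it to infinity.* Perturb the wedge slightly so that it misses the countably many rays from $o$ to centres of members of $\mathcal H$.

Each function $d(\cdot,h)$, $h\in\mathcal D'$, is convex and is larger on the wedge than at $o$. So it increases along rays from $o$ beyond the wedge. It tends to infinity uniformly for directions in some neighbourhood $\Theta$ of the directions of the wedge.

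Push the wedge radially onto a large sphere about $o$. All but finitely many members of $\mathcal H$ are far from $o$ and subtend a small angle there. If such a horoball meets the pushed wedge, it lies in the cone over $\Theta$ and so misses $\mathcal N_c(D')$. The finitely many exceptions miss the pushed wedge once the radius is large.

Finally, perturb the wedge off $D$ and flow it out of the members of $\mathcal H$. ∎

**Proof of Theorem B, Part 2.** We may assume $\mathcal D\ne\varnothing$. Since $M\setminus S$ is aspherical, $\phi$ is induced by a map $N\to M\setminus S$. Since $\pi\phi=\pi$, lifting and restricting gives a $G$-equivariant map
$$f:Y_{\rm th}\setminus D\to Y\setminus D$$
that induces $\phi|_K$ up to conjugation in $K$. By compactness of $N$, there is $c$ with $d(y,f(y))\le c$ for all $y$.

For a finite $\mathcal D'\subset\mathcal D$, let $q:K\to K'=\pi_1(Y\setminus D')$ be the natural surjection.

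*Claim 1: $\phi(\ker q)\subset\ker q$.* The kernel is generated by the meridians of the hyperplanes $h\notin\mathcal D'$. Fix such an $h$. The sphere $\partial h$ has dimension at least one. If $h'\in\mathcal D'$ meets $h$, then $\partial h\cap\partial h'=\partial(h\cap h')$ is closed and nowhere dense in $\partial h$.

By Lemma 7.1 and Baire's theorem, some point of $\partial h$ is neither an ideal point of $D'$ nor the centre of a member of $\mathcal H$. A ray in $h$ to that point moves arbitrarily far from $D'$ and keeps returning to $\operatorname{int}Y_{\rm th}$.

So each meridian of $h$ is freely represented by a small loop in $Y_{\rm th}\setminus D$ far from $D'$. Its $f$-image lies in a ball missing $D'$. This proves Claim 1.

*Claim 2: for every finite $\Sigma\subset K$ there is $\kappa\in K'$ with $q\phi(s)=\kappa\, q(s)\,\kappa^{-1}$ for all $s\in\Sigma$.* Represent $\Sigma$ by a map $\omega$ of a wedge of circles into $Y_{\rm th}\setminus D$. Let $\omega'$ be given by Proposition 7.2. By Claim 1, $q\phi|_K$ factors through $q$, so $f\omega$ and $f\omega'$ are freely homotopic in $Y\setminus D'$. The geodesic homotopy from $f\omega'$ to $\omega'$ also misses $D'$. Hence $f\omega\simeq\omega$ in $Y\setminus D'$, which is Claim 2.

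It remains to find a single conjugator in $K$.

*A finite set with trivial centralizer.* Choose $h_1,h_2\in\mathcal D$ at positive distance. For instance, translate $h_1$ by a high power of an axial element whose fixed points are outside $\partial h_1$. Let $\mu_1,\mu_2$ be meridians of them, and let $z$ be an endpoint of the shortest segment between the two walls. Choose $\gamma\in\Gamma$ so that no hyperplane contains both $p(z)$ and $p(\gamma z)$. Put
$$\Sigma_0=\{\mu_1,\mu_2,\gamma\mu_1\gamma^{-1},\gamma\mu_2\gamma^{-1}\}.$$
An element of $K$ centralizing $\Sigma_0$ lies in $K_z\cap K_{\gamma z}$, which is trivial by linking numbers. In particular, $K$ has trivial centre.

*A bound on $\kappa$.* Let $\Sigma\supset\Sigma_0$ be finite, and let $\mathcal D'$ contain $h_1$ and $h_2$. Let $X'$ be the completed universal cover of $Y\setminus D'$. There is a natural equivariant 1-Lipschitz map $X\to X'$. Fix $x\in X^\circ$, with image $x'$.

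For $j=1,2$, the meridian $q(\mu_j)$ moves $x'$ by at most $d(x,\mu_jx)$. It moves $\kappa^{-1}x'$ by at most $d(x,\phi(\mu_j)x)$. By Lemma 3.1(a), both points lie within a fixed distance of two walls of $X'$ that are at least $d(h_1,h_2)$ apart. By (P),
$$d(x',\kappa x')<R,$$
where $R$ is independent of $\Sigma$ and $\mathcal D'$.

*Lifting $\kappa$.* Put
$$R'=2R+1+\max_{s\in\Sigma}\bigl(d(x,sx)+d(x,\phi(s)x)\bigr).$$
Choose $\mathcal D'$ to contain also every hyperplane meeting $B(px,R')$. Then $\kappa$ is represented by a loop at $px$ of length less than $R$, and this loop misses $D$. It defines $k\in K$ with $q(k)=\kappa$ and $d(x,kx)<R$.

By the local description in §3, the map $X\to X'$ is a local isometry on the convex ball $B(x,R')$. Local geodesics in $X'$ are geodesics, so the map is injective on this ball.

For $s\in\Sigma$, the element $\phi(s)^{-1}ksk^{-1}$ lies in $\ker q$ and moves $x$ by less than $R'$. It therefore fixes $x$, and so is trivial.

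The element $k$ is determined by its action on $\Sigma_0$, so it does not depend on $\Sigma$. After composing with conjugation by $k^{-1}$, we may assume $\phi|_K=\mathrm{id}$. Then for every $g\in\Gamma$, the element $g^{-1}\phi(g)$ lies in $K$ and centralizes $K$. Hence $\phi=\mathrm{id}$. ∎

**Proof of Theorem B, Part 3.** By Proposition 6.1, the conjugacy class of $\pi$ has a finite orbit under $\operatorname{Out}(\Gamma)$. If $\phi$ fixes this class, then after composing with an inner automorphism we have $\pi\phi=\pi$. So the stabilizer is trivial by Part 2. ∎

**Proof of Corollary C.** By [ACT], $\mathcal M=(\mathbb{CH}^4\setminus D)/G$ as orbifolds. Here $G=\mathrm{PU}(4,1)(\mathbb Z[e^{2\pi i/3}])$, and $D$ is a normal arrangement preserved by complex conjugation. We use two results of [BFJS]. The kernel $K$ of $\pi:\pi_1^{\rm orb}(\mathcal M)\to G$ is characteristic (Theorem 1.2), and $G$ is a maximal lattice in $\mathrm{PU}(4,1)$ (Proposition 2.2).

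An automorphism $\phi$ therefore descends to $G$. By Mostow–Prasad rigidity and maximality, $\operatorname{Out}(G)=\mathbb Z/2$, generated by complex conjugation. So after composing with an inner automorphism, and possibly with complex conjugation, we have $\pi\phi=\pi$.

Let $G_0\le G$ be torsion-free of finite index. Then $\phi$ preserves $\pi^{-1}(G_0)$. By Theorem B, Part 2, it acts on $K$ as conjugation by an element of $K$. Since $K$ has trivial centre, the last step of that proof shows that $\phi$ is inner.

Complex conjugation is not inner, because it is not inner on $G$. ∎

## References

[A] D. Allcock, *Asphericity of moduli spaces via curvature*, J. Differential Geom. 55 (2000).

[ACT] D. Allcock, J. Carlson, D. Toledo, *The complex hyperbolic geometry of the moduli space of cubic surfaces*, J. Algebraic Geom. 11 (2002).

[B1] I. Belegradek, *Rigidity and relative hyperbolicity of real hyperbolic hyperplane complements*, arXiv:0711.2324.

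[B2] I. Belegradek, *Complex hyperbolic hyperplane complements*, arXiv:0711.5001.

[BF] M. Bestvina, M. Feighn, *Stable actions of groups on real trees*, Invent. Math. 121 (1995).

[BFJS] G. Baldi, B. Farb, A. Javanpeykar, M. Stover, *Automorphisms of the moduli space of smooth cubic surfaces and its fundamental group*, arXiv:2605.16658.

[BH] I. Belegradek, G. C. Hruska, *Hyperplane arrangements in negatively curved manifolds and relative hyperbolicity*, Groups Geom. Dyn. 7 (2013); arXiv:1008.4745.

[Bo] B. H. Bowditch, *Relatively hyperbolic groups*, Internat. J. Algebra Comput. 22 (2012).

[DS] C. Druţu, M. Sapir, *Groups acting on tree-graded spaces and splittings of relatively hyperbolic groups*, Adv. Math. 217 (2008).

[Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).

[KR] I. Kapovich, K. Rafi, *On hyperbolicity of free splitting and free factor complexes*, Groups Geom. Dyn. 8 (2014).

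[Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966).

[P] F. Paulin, *Outer automorphisms of hyperbolic groups and small actions on ℝ-trees*, in Arboreal Group Theory, MSRI Publ. 19 (1991).
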